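\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{mainresult}{Main Result}

\newcommand{\M}{\overline{M}}
\newcommand{\SM}{\overline{\mathcal{M}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Weierstrass functions and models of $\M_{1,n}$]{Weierstrass functions and the modular compactifications of the space of pointed elliptic curves}
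\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smyth's theorem that the models of $\M_{1,n}$ defined by the divisors $s\lambda+\psi-\Delta$ are the normalized moduli spaces of $m$-stable curves. The proof writes down sections of these divisors as monomials in the functions $\wp(p_i-p_j)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hassett--Keel program \cite{Ha,HH} asks for modular descriptions of the log canonical models of $\M_g$. In \cite{Sm2}, Smyth solved the analogous problem in genus one. For $s\in\Q$, put
\begin{align*}
&D(s):=s\lambda+\psi-\Delta,\\
&R(s):=\oplus_{r\geq 0}H^0(\SM_{1,n},rD(s)),\\
&\M_{1,n}^s:=\Proj R(s),
\end{align*}
with $r$ restricted to sufficiently divisible integers. Let $\SM_{1,n}(m)$ be the stack of $m$-stable curves constructed in \cite{Sm1}, over an algebraically closed field of characteristic zero. Write $\M_{1,n}(m)$ for its coarse space and $\M_{1,n}(m)^*$ for the normalization of the latter. Our purpose is to give a new proof (Corollary \ref{C:Main}) of the following theorem.

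\begin{mainresult}[Smyth]
Let $n\geq 2$ and $s\in\Q$.
\begin{enumerate}
\item $D(s)$ is big iff $s>12-n$, and then $R(s)$ is finitely generated.
\item $\M_{1,n}^s=
\begin{cases}
\M_{1,n} &\text{iff } s\in(11,\infty),\\
\M_{1,n}(1) &\text{iff } s\in(10,11],\\
\M_{1,n}(m)^* &\text{iff } s\in(11-m,12-m),\text{ for } 2\leq m\leq n-2,\\
\M_{1,n}(n-1)^* &\text{iff } s\in(12-n,13-n].
\end{cases}$
\end{enumerate}
\end{mainresult}

\begin{remarks}
\begin{enumerate}
\item[]
\item Projectivity of $\M_{1,n}(m)$ is not assumed; it comes out of the proof.
\item We prove the ``only if'' statements for isomorphism of abstract varieties.
\item For $n=1$ one has $D(s)=(s-11)\lambda$ on $\M_{1,1}\simeq\PP^1$, and there is nothing to prove.
\end{enumerate}
\end{remarks}

As in \cite{Sm2}, one must show that $D(s)$ becomes ample on $\M_{1,n}(m)^*$ and that its section ring does not change. Smyth describes the equisingular strata by means of projective bundles, and follows the tautological classes through each step of $m$-stable reduction. From this he deduces that the divisor and its small perturbations are nef, and he then shows that Kleiman's criterion is valid on the algebraic space $\M_{1,n}(m)^*$. The section rings are compared using test curves.

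We replace these steps with a formula for sections. Set $t=12-s$, so that
\begin{equation}\label{E:L}
D(s)\sim_{\Q} L_t:=(n-t)\lambda+\sum_S(|S|-1)\Delta_S,
\end{equation}
where $\Delta_S$ is the divisor on which the points indexed by $S$ split off on a rational subcurve. The expression $\wp(p_i-p_j)$ has weight two, and it has a double pole along $\Delta_S$ when $i,j\in S$. For any ordering of the marked points, a set $S$ contains at most $|S|-1$ consecutive pairs. Suitable products of powers of $\wp(p_i-p_j)$ over consecutive pairs are therefore sections of multiples of $L_t$. For $m\leq t\leq m+1$, we can choose the ordering and the exponents so that the product is nonzero at a given $m$-stable curve. This proves semiampleness. The same products are regular on $\SM_{1,n}$, which identifies the section rings, and their individual factors detect the curves of degree zero, which gives ampleness.

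Several ingredients have appeared before. Lekili and Polishchuk \cite{LP} used functions with poles at the marked points to find equations for $\SM_{1,n}(n-1)$. They also showed that every $\SM_{1,n}(m)$ is normal, so the asterisks above may be dropped. Polishchuk \cite{Po} uses the values $\wp(p_i-p_j)$ among the coordinates on a different stack of pointed curves, computes them on singular curves, and recovers $\M_{1,n}(m)$ for $m=n-1,n-2$ from GIT quotients. Choosing an ordering adapted to the dual graph, and varying it to make a given boundary coefficient positive, is Fedorchuk's method for $\M_{0,n}$ \cite{Fe1,Fe2}. Twisting a marked point by the tails containing it is familiar from the theory of Abel maps \cite{CE}. Recently Battistella, Di Lorenzo and Pernice \cite{BDP}, drawing on computations in \cite{Sm2}, have studied projectivity for the more general compactifications of \cite{BKN}. Our proof uses no result from any of these papers, nor from \cite{Sm2}.

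\subsection{Notation}
The ground field $k$ is algebraically closed of characteristic zero. We fix $n\geq2$ and $0\leq m<n$, and set $\SM_{1,n}(0):=\SM_{1,n}$. The stack $\SM_{1,n}(m)$ is proper, irreducible and Deligne--Mumford \cite[Theorem 3.8]{Sm1}, and contains $\mathcal{M}_{1,n}$ as an open substack. We write $\Y_m$ for its normalization and $Y_m=\M_{1,n}(m)^*$ for the coarse space of $\Y_m$. Sufficiently divisible multiples of a line bundle descend to $Y_m$ together with their sections, and we use this without comment. A point of $\Y_m$ is denoted by the curve lying over it. The Hodge bundle is $\lambda=\pi_*\omega_\pi$, where $\pi$ is the universal curve.

The letter $S$ always denotes a subset of $[n]=\{1,\ldots,n\}$ with $|S|\geq2$. By \cite[Theorem 2.2]{AC}, the classes $\lambda$ and $\Delta_S$ form a basis of $\Pic_{\Q}(\M_{1,n})$, and
\[
\Delta=12\lambda+\sum_S\Delta_S,\qquad \psi=n\lambda+\sum_S|S|\Delta_S.
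\]
These relations give \eqref{E:L}.

\subsection{Outline of paper}
Section \ref{S:Geometry} recalls the shape of an $m$-stable curve and defines the divisors $\Delta_S$ on $\Y_m$. Section \ref{S:Sections} extends the Weierstrass functions over $\Y_m$ and forms the monomials. Section \ref{S:Proof} compares the section rings, proves ampleness, and treats the transitional values of $s$.

\section{Geometry of $\SM_{1,n}(m)$}\label{S:Geometry}

\subsection{Cores and tails}
We begin with the description of $m$-stable curves given in \cite[Section 3.1 and Definition 3.7]{Sm1}. Such a curve $(C,p_1,\ldots,p_n)$ has distinct smooth marked points. It is the union of its minimal elliptic subcurve, or \emph{core}, $E$, and of disjoint \emph{tails}. Each tail meets $E$ in one node of $C$, and is a stable curve of genus zero when this node is counted as a marking. The core has $\omega_E\simeq\OO_E$ and is one of the following:
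\begin{itemize}
\item a \emph{smooth} curve of genus one;
\item a \emph{ring}, that is, a nodal cycle of one or more rational curves;
\item a \emph{star}, that is, $l\geq1$ rational curves, the \emph{branches}, joined at an elliptic $l$-fold point, which is the only singularity of $E$.
\end{itemize}
In the first two cases we call $C$ \emph{nodal}. The \emph{root} $q_i\in E$ of $p_i$ is $p_i$ itself if $p_i\in E$, and otherwise the attaching point of the tail containing $p_i$. Roots are smooth points of $E$. Let $N$ be the number of distinct roots. A pointed curve of this shape is $m$-stable iff every component of $E$ contains a root and
\begin{equation}\label{E:Stable}
N\geq m+1,\qquad\text{and}\qquad l\leq m\ \text{ if $E$ is a star.}
\end{equation}

A nonzero $\eta\in H^0(C,\omega_C)$ is a generator of $\omega_E$ extended by zero, so as a section of $\omega_C$ it vanishes exactly on the tails. It provides coordinates on the normalized components of a singular core.

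On a ring, each component has a coordinate $u$ with nodes at $0,\infty$ and $\eta=du/(\gamma u)$, for one constant $\gamma\in k^*$. These coordinates may be rescaled independently.

On a star, $\eta$ has a double pole at the singular point on every branch \cite[Section 2.2]{Sm1}. So each branch has a coordinate $z$ with the singular point at $\infty$ and $\eta=dz$. These coordinates may be translated independently. A tuple $(f_1,\ldots,f_l)$ of germs of regular functions at $\infty$ descends to $E$ iff the values $f_\alpha(\infty)$ agree and $\sum_\alpha\Res_\infty f_\alpha\,dz=0$. Indeed, these $l$ independent conditions are necessary, and the $\delta$-invariant is $l$. Thus a star, with its coordinates, depends only on $l$, and multiplying all the coordinates by one scalar is an automorphism of $E$.

Let $\cU_m$ be the stack of nodal $m$-stable curves. It is open in $\SM_{1,n}$, hence smooth, so it is also an open substack of $\Y_m$.

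\begin{lemma}\label{L:Codim}
The complement of $\cU_m$ in $\Y_m$ has codimension at least two.
\end{lemma}
\begin{proof}
Fix $l$ and the distribution of the markings among roots and branches. Translations put one root of each branch at $z=0$. Since $N>l$, a rescaling puts one further root at $z=1$. This leaves $N-l-1$ parameters. A tail with markings $S$ has $|S|-2$ moduli, and the sum of $|S|-1$ over the tails is $n-N$. The total is at most $n-l-1\leq n-2$, while $\dim\Y_m=n$.
\end{proof}

\subsection{Boundary divisors}
A node has \emph{type $S$} if it cuts off a subcurve of genus zero whose markings are indexed by $S$. These are exactly the nodes lying on tails, and by stability a curve has at most one node of each type. Let $\Delta_S\subset\Y_m$ be the locus of curves with a node of type $S$. By \eqref{E:Stable}, it is nonempty iff $|S|\leq n-m$. Let $R_S$ be the locus in the universal curve swept out by the corresponding subcurves of genus zero.

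\begin{lemma}\label{L:Cartier}
The loci $\Delta_S$ and $R_S$ are effective Cartier divisors. If the universal curve has \'etale local equation $\xi\xi'=f$ at a node of type $S$, then $\Delta_S$ has equation $f$. The divisor $R_S$ has equation $\xi$ (say) near the node, and $f$ at its other points.
\end{lemma}
\begin{proof}
Let $\cC\to T$ be the family over a small \'etale neighborhood of a point $C$, and let $\eta$ generate $\lambda$ on $T$. The nodes on tails are the singular points of fibers at which $\eta$ vanishes. They therefore form a closed subset of $\cC$, finite over $T$. After shrinking $T$, this subset is a disjoint union of pieces, one through each such node $\xi\xi'=f$ of $C$, and that piece is a section over $\{f=0\}$. Here $f\neq0$, since the generic fiber is smooth. Separating the branches along this section gives a flat proper family of reduced curves. In such a family the number of connected components, their genera and their markings are locally constant. So the type of the node is constant near $C$, and the stated equations follow.
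\end{proof}

Let $d_S$ be the canonical section of $\OO(\Delta_S)$, so that $d_S=1$ if $\Delta_S$ is empty. For $i\neq j$ put
\[
\Gamma_{ij}:=\sum_{S\ni i,j}\Delta_S.
\]
A curve lies on $\Gamma_{ij}$ iff $q_i=q_j$. The right side of \eqref{E:L} now defines a $\Q$-line bundle $L_t$ on every $\Y_m$.

\section{Sections of line bundles on $\SM_{1,n}(m)$}\label{S:Sections}

\subsection{Weierstrass sections}
Let $C$ be a smooth curve of genus one with a point $p$ and a nonzero regular differential $\eta$. There are unique functions $x,y$, regular except for poles of orders $2,3$ at $p$, and unique constants $a,b$, such that
\begin{equation}\label{E:W}
y^2=x^3+ax+b,\qquad dx=2y\,\eta.
\end{equation}
The constants $a,b$ do not depend on $p$, and $a\eta^4$, $b\eta^6$, $x\eta^2$ do not depend on $\eta$. Taking $p=p_i$ and $x_{ij}:=x(p_j)$, we obtain sections $a$, $b$, $x_{ij}=x_{ji}$ of $4\lambda$, $6\lambda$, $2\lambda$ over $\mathcal{M}_{1,n}$. In classical notation, $x_{ij}=\wp(p_i-p_j)$.

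\begin{proposition}\label{P:W}
The sections $a$, $b$, $x_{ij}$ extend to regular sections of $4\lambda$, $6\lambda$, $2(\lambda+\Gamma_{ij})$ on $\Y_m$. At a point $C$, with $\lambda$ trivialized by $\eta$, the following hold.
\begin{enumerate}
\item If $q_i=q_j$, then $x_{ij}$ does not vanish at $C$.
\item The values of $a,b$ are those in the table below. If $q_i\neq q_j$ lie on the same component of $E$, then $x_{ij}=x(q_j)$, with $x$ as in the table.
\end{enumerate}
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|c}
E & x & (a,b)\\ \hline
\text{smooth} & \text{given by \eqref{E:W} for }(E,q_i,\eta) & \text{given by \eqref{E:W}}\\
\text{ring, } u(q_i)=1 & \gamma^2\bigl(\frac{u}{(u-1)^2}+\frac1{12}\bigr) & (-\gamma^4/48,\ \gamma^6/864)\\
\text{star, } z(q_i)=0 & z^{-2} & (0,0)
\end{array}
\]
In particular, $(a,b)\neq(0,0)$ if $C$ is nodal, and $x_{ij}$ does not vanish at $C$ if $q_i,q_j$ lie on the same branch of a star.
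\end{proposition}

\begin{proof}
Let $\cC\to T$ be the family over an integral affine \'etale neighborhood $(T,0)$ of $C$, which we shrink as needed. Let $\sigma_1,\ldots,\sigma_n$ be its sections, and extend $\eta$ to a generator of $\lambda$ on $T$. We carry out the usual derivation of the Weierstrass equation, with $\sigma_i$ replaced by the Cartier divisor
\[
P:=\sigma_i+\sum_{S\ni i}R_S.
\]
If $C$ has a node of type $S$, then $R_S$ has degree $1$ on the component on the core side of that node, degree $-1$ on the other component through it, and degree $0$ on the remaining components of $C$. These degrees telescope along the chain from $p_i$ to $E$. Hence $\OO(P)$ is trivial on every tail of $C$, and $P$ meets $E$ in the reduced point $q_i$. Note also that $\sigma_j^*P=\Gamma_{ij}$.

The kernel of $\OO_C(rP)\to\OO_E(rq_i)$ is a sum, over the tails, of the ideal sheaves of their attaching points, and so has no cohomology. Since $\omega_E$ is trivial, $\OO_E(rq_i)$ has $h^0=r$ and $h^1=0$ for $r\geq1$. By cohomology and base change, $V_r:=H^0(\cC,\OO(rP))$ is then free for $1\leq r\leq6$, with fiber $H^0(E,\OO_E(rq_i))$ at $0$.

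Choose $x\in V_2$ and $y\in V_3$ whose restrictions to $E$ have poles of exact orders $2$ and $3$ at $q_i$. By Nakayama's lemma, $1,x,y,x^2,xy,x^3$ is a basis of $V_6$, and the coefficient of $x^3$ in $y^2$ is a unit. Rescaling and completing the square and the cube, we arrange that $y^2=x^3+ax+b$ with $a,b\in\OO(T)$. On the generic fiber, $dx=2\mu y\eta$ for some rational function $\mu$ on $T$.

Let $E_i$ be the component of $E$ containing $q_i$. At its generic point, $y$ is a unit, and both $\eta$ and $dx$ generate $\omega_{\cC/T}$; for $dx$, this is because $x|_{E_i}$ is nonconstant and the characteristic is zero. So $\mu$ is a unit in the local ring of $\cC$ at that point. This ring is faithfully flat over $\OO_{T,0}$, so $\mu$ is a unit of $\OO_{T,0}$. Replacing $(x,y)$ by $(\mu^2x,\mu^3y)$, we obtain \eqref{E:W} over $T$. By uniqueness on the smooth fibers, $a$, $b$ and $\sigma_j^*x$ are the required extensions.

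If $q_i=q_j$, then $p_i$ and $p_j$ lie on one tail. The bundle $\OO(2P)$ is trivial on that tail and $x$ generates it at $q_i$, so $x$ generates it at $p_j$. This proves (1).

For (2), let $\zeta$ be the formal parameter on $E$ at $q_i$ with $d\zeta=\eta$. Then $(dx/d\zeta)^2=4(x^3+ax+b)$, and comparing the coefficients of $\zeta^{-6},\zeta^{-5},\zeta^{-4}$ gives $x=\zeta^{-2}+O(\zeta)$. This determines $x|_{E_i}$, which has no other pole, and the differential equation then determines $a$ and $b$. The table follows on putting $u=e^{\gamma\zeta}$ for a ring and $z=\zeta$ for a star.
\end{proof}

\subsection{Monomials}\label{S:Monomials}
Fix a point $C$ of $\Y_m$. The \emph{blocks} of $C$ are the following subsets of $[n]$: the singletons, $[n]$ itself, the types of the nodes on tails and, if $E$ is a star, the sets $\{i: q_i\in F\}$ for the branches $F$. Any two blocks are nested or disjoint. A total order on $[n]$ is \emph{adapted} to $C$ if every block is an interval.

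\begin{lemma}\label{L:Order}
Adapted orders exist. If $S$ is not a block, there is an adapted order in which $S$ is not an interval.
\end{lemma}
\begin{proof}
Each block other than a singleton is partitioned by its maximal proper sub-blocks. Ordering the parts of each of these partitions, in any way, yields an adapted order. Let $A$ be the smallest block containing $S$, and take $i,j\in S$ in different parts of $A$. In $A$ and in its sub-blocks, always put the part containing $i$ first and the part containing $j$ last. The interval from $i$ to $j$ is then $A$, which is strictly larger than $S$.
\end{proof}

Put $I_0:=(-\infty,1]$ and $I_m:=[m,m+1]$ for $m\geq1$, and let $t\in I_m$ be rational. By \eqref{E:Stable} we have $t\leq N$, and $l\leq t$ if $E$ is a star. Choose an adapted order, and give each of its $n-1$ consecutive pairs $e=\{i,j\}$ the weight
\[
w_e:=\begin{cases}
1 &\text{if } q_i=q_j,\\[2pt]
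\dfrac{N-t}{N-l} &\text{if $q_i\neq q_j$ lie on the same branch of a star,}\\[6pt]
0 &\text{otherwise.}
\end{cases}
\]
Put $w_0:=N-t$ if $C$ is nodal and $w_0:=0$ if not, and set
\[
c_S:=|S|-1-\sum_{e\subset S}w_e.
\]
We have $w_0\geq0$ and $0\leq w_e\leq1$. Since $S$ contains at most $|S|-1$ consecutive pairs, also $c_S\geq0$. There are $n-N$ pairs of the first kind and, for a star, $N-l$ pairs of the second kind. Hence $w_0+\sum w_e=n-t$, and
\[
L_t=w_0\lambda+\sum_e w_e(\lambda+\Gamma_e)+\sum_Sc_S\Delta_S.
\]
Accordingly, we define the \emph{monomial}
\begin{equation}\label{E:Theta}
\theta:=g^{\,w_0}\prod_e x_e^{\,w_e/2}\prod_S d_S^{\,c_S}.
\end{equation}
If $C$ is nodal, $g$ stands for $a^{1/4}$ or $b^{1/6}$, chosen to be nonzero at $C$; otherwise this factor is absent. For a given $t$ there are finitely many monomials, and for sufficiently divisible $r$ each $\theta^r$ is a regular section of $rL_t$ on $\Y_m$. As the exponents are non-negative, the same formula defines a regular section of $rL_t$ on $\Y_0=\SM_{1,n}$. The two sections agree over $\mathcal{M}_{1,n}$.

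\begin{proposition}\label{P:Semiample}
The monomial $\theta$ does not vanish at $C$. Consequently $L_t$ is semiample on $Y_m$ for all rational $t\in I_m$.
\end{proposition}
\begin{proof}
If $w_e>0$, then $x_e$ is nonzero at $C$ by Proposition \ref{P:W}. If $d_S$ vanishes at $C$, then $S$ is an interval whose elements share a root, so $c_S=0$.
\end{proof}

\section{Proof of main result}\label{S:Proof}

\subsection{The birational map $\phi:\M_{1,n}\dashrightarrow\M_{1,n}(m)^*$}
For any $t$ and sufficiently divisible $r$, Lemma \ref{L:Codim} and the normality of $\Y_m$ give an inclusion
\begin{equation}\label{E:Restrict}
H^0(\SM_{1,n},rL_t)\subset H^0(\cU_m,rL_t)=H^0(\Y_m,rL_t).
\end{equation}

\begin{proposition}\label{P:Rings}
If $t\in I_m$, then \eqref{E:Restrict} is an equality.
\end{proposition}
\begin{proof}
Let $f\in H^0(Y_m,rL_t)$. Since $\M_{1,n}$ is normal and $Y_m$ is proper, $\phi$ is regular outside a set of codimension two. It is therefore enough to show that $f$ is regular at each point $p\in\M_{1,n}$ where $\phi$ is regular. Choose a monomial $\theta$ which is nonzero at $\phi(p)$. The rational function $f/\theta^r$ is regular at $\phi(p)$, hence at $p$. Since $\theta^r$ is regular on $\M_{1,n}$, the product $f=(f/\theta^r)\,\theta^r$ is regular at $p$.
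\end{proof}

\subsection{Ample divisors on $\M_{1,n}(m)^*$}

\begin{proposition}\label{P:Positive}
Let $t\in I_m$ with $t<m+1$. If $L_t$ has degree zero on a complete irreducible curve in $Y_m$, then $t=m\geq2$ and the curve does not meet the nodal locus.
\end{proposition}

\begin{proof}
Cover the curve by a smooth connected projective curve $B$ mapping to $\Y_m$, and let $C$ be the fiber over a general point of $B$. Thus $C$ lies only on those $\Delta_S$ which contain the image of $B$, and $C$ is nodal if any fiber is. Note that $t<N$. If the conclusion fails, then one of the following holds:
\[
\text{(a) $C$ is nodal;}\qquad \text{(b) $E$ is a star and $t>l$;}\qquad \text{(c) $t=l=m=1$.}
\]
Any monomial built from $C$ is nonzero at $C$, and $L_t$ has degree zero on $B$, so the monomial has no zero on $B$. Hence \emph{for every adapted order, each factor of \eqref{E:Theta} with positive exponent is nowhere zero on $B$.} We deduce that the fibers over $B$ fall into finitely many isomorphism classes, which is a contradiction.

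\smallskip
\emph{Step 1. If $C\notin\Delta_S$, then $B$ misses $\Delta_S$.}
It suffices to find an adapted order with $c_S>0$. If $S$ is not a block, Lemma \ref{L:Order} provides one, because a set which is not an interval contains at most $|S|-2$ consecutive pairs. If $S$ is a block, it is $[n]$ or the set of markings over a branch. Its elements do not all have the same root, since that root would be a node of type $S$. So $S$ contains a consecutive pair $e$ with distinct roots. In cases (a) and (b) we have $w_e<1$, whence $c_S>0$. In case (c) there is only one branch, so $S=[n]$, and $\Delta_{[n]}$ is empty on $\Y_1$.

\smallskip
\emph{Step 2. The bundle $\lambda$ is torsion on $B$.}
If $C$ is nodal, then $w_0>0$, so $a$ or $b$ has no zero on $B$. If $E$ is a star, then $N>l$, so some consecutive pair $e$ has distinct roots on one branch. Since $w_e>0$, the section $x_e$ trivializes $2(\lambda+\Gamma_e)$ on $B$, and $\Gamma_e$ misses $B$ by Step 1.

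\smallskip
\emph{Step 3. Only finitely many curves occur as fibers.}
By Step 1, all fibers have nodes of the same types. Each tail therefore moves in a single open stratum of some $\M_{0,|S|+1}$. Such a stratum is a product of affine varieties $M_{0,\nu}$, so the tails are constant.

By Step 2, we may pass to a finite cover of $B$ on which $\lambda$ has a generator $\eta$. Then $a$, $b$, and the $x_{ij}$ with $q_i\neq q_j$ are regular functions on $B$, hence constant. We claim that these constants leave finitely many possibilities for $(E,q_1,\ldots,q_n)$. There are finitely many choices for the kind of core, its number of components, and the distribution of the markings among roots and components; fix one. Choose a root $q_i$ on each component. The core with these chosen points is then determined up to isomorphism. It is the cubic \eqref{E:W} with its point at infinity, or a ring with the points $u=1$, or a star with the points $z=0$. For a ring, the equation $\gamma^4=-48a$ allows four values of $\gamma$. By Proposition \ref{P:W}, every other root $q_j$ on the component of $q_i$ satisfies $x(q_j)=x_{ij}$, an equation with at most two solutions. This proves the claim, and a fiber is determined by its pointed core and its tails.
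\end{proof}

\begin{corollary}\label{C:Ample}
The class $L_t$ is ample on $Y_m$ if $t$ lies in the interior of $I_m$, or if $t=m\in\{1,n-1\}$. In particular, $Y_m$ is projective.
\end{corollary}
\begin{proof}
Suppose $t$ is interior to $I_m$ or $t=m=1$. By Propositions \ref{P:Semiample} and \ref{P:Positive}, a multiple of $L_t$ defines a morphism from the proper algebraic space $Y_m$ to a projective space, and this morphism contracts no curve. It is therefore finite, so $Y_m$ is a projective scheme and $L_t$ is ample. On $Y_{n-1}$ every $\Delta_S$ is empty, so $L_{n-1}=\lambda=2L_{n-1/2}$ is ample too.
\end{proof}

\begin{remark}
By Mumford's relation $\det R\pi_*\omega_\pi^{2}=13\lambda-\Delta$ for nodal curves \cite[Theorem 5.10]{Mu} and Lemma \ref{L:Codim}, $L_t$ is the pullback of the class $\psi+\det R\pi_*\omega_\pi^{2}-(t+1)\lambda$ on $\M_{1,n}(m)$. Ampleness can be tested on a finite cover, so $\M_{1,n}(m)$ itself is projective.
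\end{remark}

\subsection{The models $\M_{1,n}^s$}
The identifications in the Main Result follow from what we have proved. To tell the models apart we need two more observations. The first is the computation of \cite[Section 3.1]{Sm2}, and the curve used in the second is one of those in \cite[Section 3.2]{Sm2}. We include the proofs.

\begin{lemma}\label{L:Picard}
The varieties $Y_0,\ldots,Y_{n-1}$ are $\Q$-factorial and pairwise non-isomorphic.
\end{lemma}
\begin{proof}
The prime divisors of $\M_{1,n}$ missing the nodal locus of $Y_m$ are the $\Delta_S$ with $|S|>n-m$. By Lemma \ref{L:Codim} and excision, $\Cl(Y_m)\otimes\Q$ has a basis consisting of $\lambda$ and the $\Delta_S$ with $|S|\leq n-m$. These classes are $\Q$-Cartier, and their number strictly decreases with $m$.
\end{proof}

\begin{lemma}\label{L:Wall}
If $2\leq m\leq n-2$, then $Z:=\Proj\oplus_rH^0(Y_m,rL_m)$ is birational to $Y_m$ and is not $\Q$-factorial.
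\end{lemma}
\begin{proof}
Since $L_m$ is semiample, $Z$ is normal and there is a morphism $h:Y_m\to Z$ with connected fibers which contracts exactly the curves of $L_m$-degree zero. By Proposition \ref{P:Positive} and Lemma \ref{L:Codim}, $h$ is birational and contracts no divisor. It is enough to find a curve $B$ that $h$ contracts. For then, if $H$ is an ample divisor on $Y_m$, its image $h_*H$ cannot be $\Q$-Cartier: otherwise $H=h^*h_*H$ would have degree zero on $B$.

Let $E$ be a star with $m$ branches, and put $A_1=\{1,2\}$ and $A_2=\{3,\ldots,n-m+2\}$. Over $V=\mathbb{A}^2\setminus\{0\}$, with coordinates $v_1,v_2$, mark $E\times V$ as follows. For $\alpha=1,2$ and $i\in A_\alpha$, put $p_i$ at $z=i\,v_\alpha$ on branch $\alpha$. Put one of the other $m-2$ markings at $z=0$ on each remaining branch. For $\alpha=1,2$, blow up the locus $z=v_\alpha=0$ of branch $\alpha$, so that over $v_\alpha=0$ the points of $A_\alpha$ lie on a tail. Every fiber has $N\geq m+1$ and is $m$-stable. Scaling $(v_1,v_2)$ does not change the isomorphism class of the fiber, so we obtain a nonconstant map $\PP^1\to\M_{1,n}(m)$. Let $B\subset Y_m$ be a curve lying over its image.

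The order $1<\cdots<n$ is adapted to every fiber. Since $t=l=m$, every fiber gives the same weights, namely $w_e=1$ for $e$ inside $A_1$ or $A_2$, and $w_e=0$ otherwise. By Proposition \ref{P:Semiample}, the resulting monomial has no zero on $B$. Thus $L_m$ has degree zero on $B$.
\end{proof}

\begin{corollary}\label{C:Main}
The Main Result holds.
\end{corollary}
\begin{proof}
Put $t=12-s$. If $t\geq n$, then \eqref{E:Restrict} embeds $H^0(\SM_{1,n},rL_t)$ in $H^0(Y_{n-1},r(n-t)\lambda)$. This space has dimension at most one, because $\lambda$ is ample on $Y_{n-1}$. So $D(s)$ is not big, and $\M_{1,n}^s$ has at most one point.

If $t<n$, there is a unique $m\in\{0,\ldots,n-1\}$ with $t\in I_m$ and $t<m+1$. By Propositions \ref{P:Semiample} and \ref{P:Rings}, $R(s)$ is the section ring of the semiample class $L_t$ on $Y_m$, and is therefore finitely generated. If $t\notin\{2,\ldots,n-2\}$, then $\M_{1,n}^s=Y_m$ by Corollary \ref{C:Ample}. If $t\in\{2,\ldots,n-2\}$, then Lemmas \ref{L:Picard} and \ref{L:Wall} show that $\M_{1,n}^s$ is birational to $Y_m$ but isomorphic to none of $Y_0,\ldots,Y_{n-1}$. In either case $\M_{1,n}^s$ has dimension $n$, so $D(s)$ is big. This proves (1).

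Since the $Y_m$ are pairwise non-isomorphic, we have shown that
\[
\M_{1,n}^s=
\begin{cases}
Y_0 &\text{iff } t<1,\\
Y_m &\text{iff } m\leq t<m+1,\text{ for } m\in\{1,n-1\},\\
Y_m &\text{iff } m<t<m+1,\text{ for } 2\leq m\leq n-2.
\end{cases}
\]
Finally, $Y_0=\M_{1,n}$ and $Y_1=\M_{1,n}(1)$. Indeed, a reduced curve with only nodes and cusps is a local complete intersection and has unobstructed deformations, so both stacks are smooth. Substituting $t=12-s$ gives (2).
\end{proof}

\end{document}
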